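# The longest lifetime of macroscopic quantum self-trapping in bosonic Josephson junctions: an optimal no-go theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a symmetric two-mode Bose-Josephson junction with finitely many atoms, the population imbalance is known to vanish eventually for every initial state. We determine how long this can take. We obtain a state-independent bound on the time-integrated imbalance that is optimal at every particle number $N$, for all but countably many couplings $\Lambda$. For $\Lambda\le1$ the bound is uniform in $N$, and no state is self-trapped even metastably. For $\Lambda>1$ we find the longest time for which any state keeps its imbalance above a given level, including zero, with the exact exponent and prefactor. We also treat the asymmetric junction. Every nonzero tilt permits a permanent imbalance, and for $\Lambda>1$ we identify the exponentially small tilt at which it becomes macroscopic.

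---

Two weakly linked Bose-Einstein condensates realize the Josephson effect [1] with a tunable nonlinearity. Besides oscillations around equal populations, mean-field theory predicts macroscopic quantum self-trapping (MQST), in which one well keeps an excess of atoms forever [2,3]. Both regimes have been observed [4,5].

Bardin, Minguzzi and Salasnich [6] recently proved a no-go theorem for the symmetric two-mode model: at finite $N$, the imbalance reaches zero in a finite time for every initial state. Their argument uses parity and the nondegeneracy of the spectrum. It gives no bound on that time and does not distinguish weak from strong interactions. They located a change of regime near $\Lambda=1$ numerically, and left the asymmetric junction open. The tunneling of particular states has a longer history. Doublet splittings have been computed perturbatively [7] and semiclassically [8–10], and a two-level model describes the extreme doublet under a small bias [11]. These results do not bound the lifetime of an arbitrary superposition, which involves of order $N^2$ Bohr frequencies.

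This Letter gives the no-go theorem an optimal quantitative form. We first bound the integrated imbalance of all states and show that the bound changes character at $\Lambda=1$. We then determine the longest lifetime, and finally turn to the asymmetric junction. The longer estimates are proved in the Supplemental Material, Secs. S1–S5.

*Model*— We set $\hbar=1$ and $S=N/2$, and use the spin operators $S_+=S_x+iS_y=a_1^\dagger a_2$ and $\hat n=(a_1^\dagger a_1-a_2^\dagger a_2)/2$. The two-site Bose-Hubbard Hamiltonian, in the conventions of Ref. [6], is

$$H=U(\hat n-n_0)^2-JS_x,\qquad U,J>0,\qquad \Lambda=UN/J. \tag{1}$$

The imbalance is $\hat z=2\hat n/N$. In the basis $|n\rangle$, $n=-S,\dots,S$, the matrix $H$ is tridiagonal with nonzero hopping. Its eigenvalues $E_0<\dots<E_N$ are therefore simple [12]. We call the eigenvectors $u_k$.

We take $n_0=0$ until the section on the asymmetric junction. Then $H$ commutes with the exchange $P$ of the two wells, and $\hat z$ connects only states of opposite parity.

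The *lifetime* $T_N(\varepsilon)$ is the supremum, over all pure or mixed states, of the length of a time interval on which $\langle\hat z(t)\rangle>\varepsilon$. In particular, $T_N(0)$ is the longest possible wait for the zero guaranteed by Ref. [6].

For an operator $A$ we write $\operatorname{Re}A=(A+A^\dagger)/2$ and $\operatorname{Im}A=(A-A^\dagger)/2i$. Error terms for vectors and operators are meant in norm. Unless stated otherwise, they refer to $N\to\infty$ at fixed $J$, $\Lambda$ and $\varepsilon$.

*Optimal no-go theorem*— The operator $X=(2\Lambda/N)S_+$ is nilpotent, so we may define

$$L=\ln(1+X)=\sum_{p=1}^N\frac{(-1)^{p-1}}{p}X^p,\qquad \Theta=\operatorname{Im}L,\qquad \tau_N=\frac{2\|\Theta\|}{\Lambda J}. \tag{2}$$

For example, $\tau_1=2/J$ and $\tau_2=\sqrt{4+\Lambda^2}/J$. For $\Lambda>1$ we also set

$$z_*=\sqrt{1-\Lambda^{-2}},\qquad s(\Lambda)=\operatorname{artanh}z_*-z_*. \tag{3}$$

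**Theorem.** *Let $n_0=0$.*

**(A)** *For every $N$, $\Lambda$, initial state and time interval,*

$$\left|\int_{t_1}^{t_2}\langle\hat z(t)\rangle\,dt\right|\le\tau_N. \tag{4}$$

*For all $\Lambda$ outside a countable set, $\tau_N$ is the smallest such constant at every $N$.*

**(B)** *If $\Lambda\le1$, then for every $N$*

$$\tau_N\le\frac{2\arcsin\Lambda}{\Lambda J}, \tag{5}$$

*and $\tau_N$ tends to the right-hand side as $N\to\infty$. Hence $T_N(\varepsilon)\le\pi/(J\varepsilon)$ for $\varepsilon>0$. Moreover, $T_N(0)=O(N^{7/2})$.*

**(C)** *If $\Lambda>1$ and $0\le\varepsilon<z_*$, then*

$$T_N(\varepsilon)=\frac{1+z_*}{\Lambda J}\sqrt{\frac{\pi}{2Nz_*^{5}}}\;e^{Ns(\Lambda)}\left[\arccos\frac{\varepsilon}{z_*}+O(N^{-1/2})\right]. \tag{6}$$

**(D)** *If $\Lambda>1$ and $\varepsilon>z_*$, then $\limsup_{N\to\infty}T_N(\varepsilon)\le 2\pi/[\Lambda J(\varepsilon-z_*)]$.*

We begin with (A). The spin commutation relations give $[\hat n^2,S_+^p]=p\{\hat n,S_+^p\}$ and

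$$[S_-,S_+^p]=-2\sum_{j=0}^{p-1}(\hat n-j)S_+^{p-1}=-p\{\hat n,S_+^{p-1}\}.$$

Since $X=(2U/J)S_+$, it follows that $[H,X^p]=Up\{\hat n,X^p+X^{p-1}\}$. For any power series $f$ we thus have

$$[H,f(X)]=U\{\hat n,(1+X)f'(X)\}. \tag{7}$$

Choosing the logarithm and separating Hermitian and anti-Hermitian parts gives

$$[H,L]=2U\hat n,\qquad i[H,\Theta]=\Lambda J\hat z,\qquad [H,\operatorname{Re}L]=0. \tag{8}$$

Hence $\Lambda J\langle\hat z(t)\rangle=d\langle\Theta(t)\rangle/dt$, which proves Eq. (4).

Equation (8) has a geometric meaning. Mean-field orbits project onto concentric circles in the equatorial plane of the Bloch sphere [13], and $\Theta$ is a quantum version of the angle around their center.

To show optimality we use Kronecker's approximation theorem, as is done for almost perfect state transfer [14]. The theorem states that the phases $\omega_kt$ come arbitrarily close to prescribed values $\vartheta_k$ modulo $2\pi$, provided every integer relation $\sum m_k\omega_k=0$ implies $\sum m_k\vartheta_k\in2\pi\mathbb Z$.

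Take $\omega_k=E_k-E_0$. These frequencies are real-analytic in $\Lambda\in\mathbb R$ because the spectrum is simple. At $\Lambda=0$ one has $\omega_k=kJ$ and $Pu_k=(-1)^ku_k$. By continuity the parities are the same at every $\Lambda$.

Each function $\sum m_k\omega_k(\Lambda)$ either vanishes identically or has countably many zeros. Outside one countable set of couplings, every integer relation therefore holds also at $\Lambda=0$, where it reads $\sum m_kk=0$. The choice $\vartheta_k=\pi k$ is then allowed, so $e^{-i(H-E_0)t}$ comes arbitrarily close to $P$.

Finally, $PXP=X^\dagger$ gives $P\Theta P=-\Theta$. An extremal eigenvector of $\Theta$, taken as initial state, thus saturates Eq. (4) to any accuracy. This proves (A).

*Transition at $\Lambda=1$*— Let $\Lambda\le1$, $\gamma=\arcsin\Lambda$ and $B=e^{i\gamma}(1+X)$. Every spin component is at least $-N/2$, so

$$\operatorname{Im}B=\sin\gamma+\frac{2\Lambda}{N}(S_x\sin\gamma+S_y\cos\gamma)\ge0.$$

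The only eigenvalue of $B$ is $e^{i\gamma}$. Hence

$$i\gamma+L=\ln B=\int_0^\infty\left[(1+\lambda)^{-1}-(B+\lambda)^{-1}\right]d\lambda .$$

Taking the imaginary part gives

$$\gamma+\Theta=\int_0^\infty(B+\lambda)^{-1}(\operatorname{Im}B)(B^\dagger+\lambda)^{-1}d\lambda\ge0.$$

Conjugation by $P$ gives $\gamma-\Theta\ge0$, and Eq. (5) follows.

The constant is sharp. In a balanced coherent state with relative phase $\phi$,

$$\langle X^p\rangle=(\Lambda e^{i\phi})^p\prod_{j=0}^{p-1}(1-j/N).$$

The product lies in $[0,1]$, decreases with $p$, and tends to one as $N\to\infty$. Abel's test then gives $\langle\Theta\rangle\to\arg(1+\Lambda e^{i\phi})$ for $|\phi|<\pi$. The supremum of this limit over $\phi$ is $\arcsin\Lambda$.

For $\Lambda>1$, Sec. S1 proves the following bounds at every $N$:

$$\frac{e^{\Phi}}{6(1+\Phi)}\le\Lambda J\tau_N\le\pi e^{\Phi},\qquad e^{\Phi}=\max_{n>0}\left(\frac{2\Lambda}{N}\right)^{2n}\frac{(S+n)!}{(S-n)!}. \tag{9}$$

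Here $\Phi=Ns(\Lambda)+O(1)$, uniformly for bounded $\Lambda>1$. Near the transition, $s\simeq[2(\Lambda-1)]^{3/2}/3$. Thus, for couplings $\Lambda_N\to1^+$, the constant $\tau_N$ stays bounded if and only if $N^{2/3}(\Lambda_N-1)$ does. This width matches the equilibrium finite-size scaling of infinitely coordinated spin models [15].

At fixed $\Lambda>1$, Sec. S2 gives

$$\tau_N=\frac{1+z_*}{\Lambda J}\sqrt{\frac{\pi}{2Nz_*^3}}\;e^{Ns(\Lambda)}\,[1+O(1/N)]. \tag{10}$$

*Longest lifetime*— For $\Lambda>1$, Sec. S2 constructs two eigenstates $u_\pm$ of opposite parity. Their splitting $\Delta$ and the projector $\Pi$ onto their span satisfy

$$z_{+-}\equiv\langle u_+|\hat z|u_-\rangle=z_*+O(1/N),\qquad \Delta=\frac{2z_*}{\tau_N}[1+O(1/N)], \tag{11}$$

$$\|\Theta-\Pi\Theta\Pi\|=O\!\left(\frac{J}{N\Delta}\right). \tag{12}$$

They form the top doublet, whose splitting is familiar from semiclassical work [8–10]. To treat arbitrary states we must also control every other Bohr frequency. Section S3 proves

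$$\sum_{k\ \mathrm{even},\ l\ \mathrm{odd}}\frac1{|E_k-E_l|}=\begin{cases}O(N^{7/2}),&\Lambda\le1,\\[2pt] \Delta^{-1}[1+O(N^{-1/2})],&\Lambda>1.\end{cases} \tag{13}$$

The state $(u_++u_-)/\sqrt2$ has $\langle\hat z(t)\rangle=z_{+-}\cos\Delta t$. With Eqs. (10) and (11), this gives the lower bound in Eq. (6).

For the upper bound at $\varepsilon=0$ we use a known bound on the gaps between zeros of trigonometric sums [16]. Its proof is short. The map $f(t)\mapsto f(t)+f(t+\pi/\omega)$ removes the frequency $\omega$ and creates no new one. Apply it to $\langle\hat z(t)\rangle$ once for each pair in Eq. (13). The result is identically zero, and it is a sum of values of $\langle\hat z\rangle$ in an interval of length $\pi\sum|E_k-E_l|^{-1}$. These values cannot all be positive, so $T_N(0)$ is at most that length. This proves (C) for $\varepsilon=0$ and completes (B).

For $0<\varepsilon<z_*$, write

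$$\langle\hat z(t)\rangle=A\cos(\Delta t-\vartheta)+R(t),\qquad 0\le A\le z_{+-},$$

where the first term is the expectation of $\Pi\hat z\Pi$. Equation (8) gives $\Lambda J(\hat z-\Pi\hat z\Pi)=i[H,\Theta-\Pi\Theta\Pi]$. By Eq. (12), the integral of $R$ over any interval is therefore $O(1/(N\Delta))$, uniformly in the state.

Suppose that $\langle\hat z\rangle>\varepsilon$ on an interval $I$ longer than $\ell=N^{-1/2}/\Delta$. Each $t\in I$ lies in a subinterval of length $\ell$. Averaging over that subinterval gives

$$A\cos(\Delta t-\vartheta)\ge\varepsilon-O(N^{-1/2})>0.$$

Thus $I$ lies within one positive lobe of the cosine, and $|I|\le(2/\Delta)[\arccos(\varepsilon/z_*)+O(N^{-1/2})]$. This proves (C). Part (D) is proved in Sec. S4.

*Asymmetric junction*— For general $n_0$, let $z_\infty$ be the largest modulus of the infinite-time average of $\langle\hat z(t)\rangle$ over all states. The spectrum is simple, so $z_\infty=\max_k|\langle u_k|\hat z|u_k\rangle|$.

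First, $z_\infty=0$ if and only if $n_0=0$. Indeed, $H-Un_0^2$ is affine in $n_0$, so its lowest eigenvalue is concave in $n_0$. This eigenvalue is also even, analytic and nonconstant, hence strictly concave. Likewise the highest eigenvalue is even and strictly convex. By the Hellmann-Feynman theorem, for every $n_0\ne0$ the ground state has a nonzero imbalance with the sign of $n_0$, and the top state has one of the opposite sign. The no-go theorem therefore fails for every tilt, even if zero is replaced by another reference value.

Second, the effect is small below the transition. Adding the tilt to Eq. (8) gives

$$[H,L]=2U(\hat n-n_0Y),\qquad Y=[\hat n,L]=X(1+X)^{-1}.$$

Diagonal elements of a commutator with $H$ vanish, so

$$\langle u_k|\hat z|u_k\rangle=\frac{2n_0}{N}\langle u_k|Y|u_k\rangle. \tag{14}$$

In every state $|\langle X\rangle|\le\Lambda$. Berger's power inequality for the numerical radius [17] then gives $|\langle X^p\rangle|\le\Lambda^p$ in every state. Hence

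$$z_\infty\le\frac{2|n_0|}{N}\,\frac{\Lambda}{1-\Lambda}\qquad(\Lambda<1,\ \text{all }N). \tag{15}$$

Third, above the transition an exponentially small tilt suffices. If $\Lambda>1$ and $n_0\Lambda J\tau_N\to b\in\mathbb R$, then Sec. S5 shows that

$$z_\infty\to\frac{z_*|b|}{\sqrt{1+b^2}}. \tag{16}$$

This is the profile given by the two-level model of Ref. [11] for a single doublet. Here it is proved for the full Hamiltonian, with an exact scale, as the optimum over all states.

*Conclusion*— We have turned the statement that self-trapping ends in finite time into sharp bounds valid for all initial states. A macroscopic imbalance $\varepsilon$ survives only for a time bounded in $N$ if $\Lambda\le1$, or if $\Lambda>1$ and $\varepsilon>z_*$. For $\Lambda>1$ and $\varepsilon<z_*$, the longest survival time is given by Eq. (6), which also fixes the latest possible zero crossing. The results concern the two-mode model. We have not treated the borderline level $\varepsilon=z_*$, and we do not claim that the power $7/2$ in (B) is optimal.

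## References

[1] B. D. Josephson, Phys. Lett. **1**, 251 (1962).

[2] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[3] G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A **55**, 4318 (1997).

[4] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[5] T. Zibold, E. Nicklas, C. Gross, and M. K. Oberthaler, Phys. Rev. Lett. **105**, 204101 (2010).

[6] A. Bardin, A. Minguzzi, and L. Salasnich, arXiv:2602.22857 (2026).

[7] L. Bernstein, J. C. Eilbeck, and A. C. Scott, Nonlinearity **3**, 293 (1990).

[8] M. Enz and R. Schilling, J. Phys. C **19**, 1765 (1986); G. Scharf, W. F. Wreszinski, and J. L. van Hemmen, J. Phys. A **20**, 4309 (1987).

[9] V. V. Ulyanov and O. B. Zaslavskii, Phys. Rep. **216**, 179 (1992).

[10] T. Pudlik, H. Hennig, D. Witthaut, and D. K. Campbell, Phys. Rev. A **90**, 053610 (2014).

[11] B. Juliá-Díaz, J. Martorell, and A. Polls, Phys. Rev. A **81**, 063625 (2010).

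[12] B. N. Parlett, *The Symmetric Eigenvalue Problem* (SIAM, 1997).

[13] E.-M. Graefe, H. J. Korsch, and M. P. Strzys, J. Phys. A **47**, 085304 (2014).

[14] C. Godsil, S. Kirkland, S. Severini, and J. Smith, Phys. Rev. Lett. **109**, 050502 (2012); L. Vinet and A. Zhedanov, Phys. Rev. A **86**, 052319 (2012).

[15] R. Botet, R. Jullien, and P. Pfeuty, Phys. Rev. Lett. **49**, 478 (1982).

[16] G. Kozma and F. Oravecz, *On the gaps between zeros of trigonometric polynomials*, arXiv:math/0601021.

[17] C. Pearcy, Michigan Math. J. **13**, 289 (1966).

[18] R. L. Hudson and G. R. Moody, Z. Wahrscheinlichkeitstheorie verw. Gebiete **33**, 343 (1976).

[19] H. Spohn, Rev. Mod. Phys. **52**, 569 (1980); Z. Ammari and F. Nier, J. Math. Pures Appl. **95**, 585 (2011).

[20] V. V. Mangazeev, M. T. Batchelor, and V. V. Bazhanov, arXiv:2010.02496.

---

# Supplemental Material

We set $J=1$, so $U=\Lambda/N$, and replace each basis vector $|n\rangle$ by $(-1)^{S-n}|n\rangle$. The exchange operator becomes $(-1)^N$ times the reflection $n\to-n$. This overall sign plays no role, and from now on $P$ denotes the reflection. Constants $c$ depend only on $\Lambda$.

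## S1. Bounds at finite particle number

Let $\Lambda'=\Lambda(N+1)/N$, and define

$$g_n=\Lambda'\sqrt{1-\Big(\frac{2n+1}{N+1}\Big)^2},\qquad w_n=\Big(\frac{2\Lambda}{N}\Big)^{n}\sqrt{\frac{(S+n)!}{(S-n)!}}.$$

Then $X_{n+1,n}=-g_n$ and $H_{n+1,n}=g_n/(4U)$. Also $w_{n+1}=g_nw_n$ and $w_{-n}=1/w_n$. The nonzero entries of $L$ are

$$L_{mn}=-\frac{w_m}{w_n(m-n)},\qquad m>n. \tag{S1}$$

For any $\Lambda$, put $\Phi=\sum_{n=-S}^{S-1}\max(\ln g_n,0)$. The $g_n$ are symmetric about the center of the chain and decrease away from it. For $\Lambda>1$ the central one exceeds unity, so $e^\Phi=\max_{n>0}w_n^2$, as in Eq. (9).

*Upper bound.* Let $\sigma_n^\pm=\sum_{j<n}\max(\pm\ln g_j,0)$. For $m\ne n$,

$$\Theta_{mn}=\frac{i}{2(m-n)}\;e^{-|\sigma_m^--\sigma_n^-|}\;e^{|\sigma_m^+-\sigma_n^+|}.$$

The matrix $1/(m-n)$ with zero diagonal has norm at most $\pi$, by Hilbert's inequality. Multiplying its entries by $e^{i\lambda(\sigma_m-\sigma_n)}$ is a unitary conjugation. It therefore suffices to expand the two exponential factors in plane waves.

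The function $e^{-|x|}$ has a positive Fourier transform of total weight one. If $\Phi>0$, the function $e^{|x|}$ on $[-\Phi,\Phi]$ has the Fourier coefficients

$$\frac{(-1)^je^\Phi-1}{\Phi\,(1+\pi^2j^2/\Phi^2)},\qquad j\in\mathbb Z.$$

Their signs are $(-1)^j$, so their moduli add up to the value of the function at $x=\Phi$. Hence $\|\Theta\|\le\pi e^\Phi/2$.

*Lower bound.* For $m,n>0$ one has $L_{m,-n}=-C_{mn}$, where

$$C_{mn}=\frac{w_mw_n}{m+n}. \tag{S2}$$

Thus $2\|\Theta\|\ge\|C\|$.

Let $\Lambda>1$, and let $\nu$ maximize $w_n$ over $n>0$. The linear interpolation of $\ln w_n^2$ vanishes at zero and is concave on $[0,S]$. Hence $\ln w_n^2\ge\Phi n/\nu\ge\Phi-1$ for $\nu\Phi/(1+\Phi)\le n\le\nu$.

This range contains at least $\nu/(1+\Phi)$ sites, and on them $C_{mn}\ge e^{\Phi-1}/(2\nu)$. A constant test vector gives $\|C\|\ge e^{\Phi}/[2e(1+\Phi)]$. Since $2e<6$, this completes the proof of Eq. (9).

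*The exponent.* Define

$$F(x)=\int_0^x\ln\big(\Lambda\sqrt{1-y^2}\big)\,dy.$$

Integration by parts gives $F(z_*)=s(\Lambda)$. The sum of a nonnegative unimodal function over a unit grid differs from its integral by at most its maximum. Therefore $|\Phi-(N+1)s(\Lambda')|\le\ln\Lambda'$. Since $0\le ds/d\Lambda=z_*/\Lambda\le1$, we obtain $\Phi=Ns(\Lambda)+O(1)$, uniformly for bounded $\Lambda>1$.

## S2. The dominant doublet

Fix $\Lambda>1$. Put $n_*=Nz_*/2$ and $Z=\sum_{n>0}w_n^2$. Let $\psi$ be the unit vector with entries $w_n/\sqrt Z$ for $n>0$, and zero otherwise.

For $x=2n/N$ bounded away from $\pm1$, Stirling's formula gives

$$w_n^2=\sqrt{\frac{1+x}{1-x}}\;e^{NF(x)}\,[1+O(1/N)].$$

On $[0,1]$ the function $F$ has its unique maximum at $z_*$. There $F''=-\Lambda^2z_*$, and the square root equals $\Lambda(1+z_*)$. The tail near $x=1$ is negligible because $w_n$ decreases beyond its maximum. Laplace's method yields

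$$Z=(1+z_*)\sqrt{\frac{\pi N}{2z_*}}\;e^{Ns}\,[1+O(1/N)], \tag{S3}$$

$$\sum_n\psi_n^2(n-n_*)=O(1),\qquad\sum_n\psi_n^2(n-n_*)^2=O(N). \tag{S4}$$

The weight of $\psi$ on $n<n_*/2$ is exponentially small in $N$.

The matrix $C$ is positive semidefinite, because $1/(m+n)=\int_0^\infty e^{-(m+n)\lambda}d\lambda$. Let $\kappa$ be its largest eigenvalue and $v$ the corresponding positive unit eigenvector. Jensen's inequality gives

$$\frac{Z}{2\sum_n n\psi_n^2}\le\langle\psi|C|\psi\rangle\le\kappa\le\operatorname{tr}C=Z\sum_{n>0}\frac{\psi_n^2}{2n}.$$

By Eq. (S4), both ends equal $(Z/2n_*)[1+O(1/N)]$. The remaining eigenvalues of $C$ therefore add up to $O(\kappa/N)$, and

$$\kappa=\frac{Z}{Nz_*}[1+O(1/N)],\qquad C=\kappa|v\rangle\langle v|+O(\kappa/N),\qquad v=\psi+O(N^{-1/2}). \tag{S5}$$

Equation (S4) also gives $\|(\hat z-z_*)\psi\|=O(N^{-1/2})$ and $\langle\psi|\hat z-z_*|\psi\rangle=O(1/N)$. Expanding $v$ around $\psi$, we find $\langle v|\hat z|v\rangle=z_*+O(1/N)$.

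The entries of $L$ outside the block $m>0>n$ involve bonds on one side of the chain only. Each is at most $e^{\Phi/2}\le\sqrt Z$ in modulus. Together they have norm $O(N\sqrt Z)$, which is exponentially smaller than $\kappa$. Hence

$$L=-\kappa\,|v\rangle\langle Pv|+O(\kappa/N),\qquad\langle v|Pv\rangle=0. \tag{S6}$$

In particular $2\|\Theta\|=\kappa[1+O(1/N)]$. With Eqs. (S3) and (S5), this proves Eq. (10).

By Eq. (S6), the operator $-(2/\kappa)\operatorname{Re}L$ has two simple eigenvalues $\pm1+O(1/N)$, and all its other eigenvalues are $O(1/N)$. The perturbation bound for isolated eigenvalues [12] shows that the two eigenvectors are

$$u_\pm=\frac{v\pm Pv}{\sqrt2}+O(1/N). \tag{S7}$$

Since $\operatorname{Re}L$ commutes with $H$, these are exact eigenvectors of $H$. Their parities are $\pm1$.

Equations (S6) and (S7) now give

$$z_{+-}=z_*+O(1/N),\qquad|\langle u_+|\Theta|u_-\rangle|=\frac\kappa2[1+O(1/N)],\qquad\Theta-\Pi\Theta\Pi=O(\kappa/N).$$

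The matrix element of Eq. (8) between $u_+$ and $u_-$ reads $\Delta\,|\langle u_+|\Theta|u_-\rangle|=\Lambda z_{+-}$. This proves Eqs. (11) and (12).

## S3. The sum of inverse Bohr frequencies

Let $a\in\{1/2,1\}$ be the smallest positive value of $n$. The central hopping $\beta=H_{a,a-1}$ lies in $[N/4,N/2]$. If $\chi$ is the projector onto $n>0$, then

$$[H,\chi]=\beta\big(|a-1\rangle\langle a|-|a\rangle\langle a-1|\big). \tag{S8}$$

Choose the eigenvectors real, and define

$$\xi_k=\big[u_k(a-1)^2+u_k(a)^2\big]^{-1/2},\qquad\mu_k=\sum_n|n|\,u_k(n)^2,\qquad y_k^2=\sum_{j=a-1,a}\langle u_k|L|j\rangle^2,$$

with $y_k\ge0$. Each $\xi_k$ is finite, since an eigenvector cannot vanish on two adjacent sites.

*Step 1: gaps in terms of central amplitudes.* For $u_k$ symmetric and $u_l$ antisymmetric, Eq. (S8) gives

$$(E_k-E_l)\chi_{kl}=\beta\,[u_k(a-1)u_l(a)-u_k(a)u_l(a-1)],\qquad\chi_{kl}=\langle u_k|\chi|u_l\rangle.$$

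For odd $N$, the bracket has modulus $1/(\xi_k\xi_l)$. For even $N$, it has modulus $|u_k(0)|/\xi_l$. In that case $E_ku_k(0)=2\beta u_k(1)$ and $|E_k|\le N(\Lambda+2)/4$, so $1/\xi_k\le(2+\Lambda/2)|u_k(0)|$. In both cases,

$$\frac1{|E_k-E_l|}\le\frac cN\,|\chi_{kl}|\,\xi_k\xi_l. \tag{S9}$$

Because $\chi$ is a projector, $\sum_l\chi_{kl}^2\le1$ and $\sum_{k,l}\chi_{kl}^2\le N$.

*Step 2: central amplitudes in terms of $L$.* Take the expectation of $[H,L]=2U\hat n$ in the vector $\chi u_k$. By parity, the right-hand side equals $U\mu_k$. On the left we use

$$(H-E_k)\chi u_k=\beta\,[u_k(a)|a-1\rangle-u_k(a-1)|a\rangle].$$

This vector is orthogonal to $L\chi u_k$, which is supported on $n>a$. Moreover, $L|a-1\rangle$ and $L|a\rangle$ are supported on $n>0$. Therefore

$$U\mu_k=-\beta\,[u_k(a)\langle u_k|L|a-1\rangle-u_k(a-1)\langle u_k|L|a\rangle].$$

The Cauchy-Schwarz inequality gives

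$$\xi_k\,\mu_k\le\frac{N^2y_k}{2\Lambda}. \tag{S10}$$

All sites other than $a-1$ and $a$ have $|n|\ge1$, so $\mu_k\ge1-\xi_k^{-2}$. Either $\xi_k\le\sqrt2$ or $\mu_k\ge1/2$. In both cases,

$$\xi_k\le\sqrt2+N^2y_k/\Lambda. \tag{S11}$$

*Step 3: $\Lambda\le1$.* Here $\Phi\le N\ln(1+1/N)\le1$, so $|L_{mn}|\le e/(m-n)$. It follows that $\sum_ky_k^2=\sum_{j=a-1,a}\|L|j\rangle\|^2=O(1)$, and Eq. (S11) gives $\sum_k\xi_k^2=O(N^4)$. Summing Eq. (S9) with the Cauchy-Schwarz inequality yields $O(N^{-1}N^{1/2}N^4)$. This is the first line of Eq. (13).

*Step 4: $\Lambda>1$.* For $j=a-1,a$, put $f=-w_jL|j\rangle$. The factors $w_j$ are bounded above and below, uniformly in $N$. For $n>j$ one has $f(n)=w_nh_n$ with $h_n=1/(n-j)$. By Eq. (S4),

$$f=(\sqrt Z/n_*)\,[\psi+O(N^{-1/2})].$$

The vector $\psi$ lies within $O(N^{-1/2})$ of the span of $u_\pm$. Hence

$$y_\pm^2=O(Z/N^2),\qquad\sum_{k\ne\pm}y_k^2=O(Z/N^3). \tag{S12}$$

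Next we show that $f$ is concentrated in energy near

$$E_*=\frac1{4U}+US(S+1)-Un_*=\frac N4\Big(\Lambda+\frac1\Lambda\Big)+O(1).$$

For $n\ge n_*/2$, the matrix elements of $H$ give

$$\frac{(Hf)(n)}{w_n}=Un^2h_n+\frac{h_{n-1}}{4U}+U(S-n)(S+n+1)h_{n+1}.$$

Using $n_*^2=S^2-1/(4U^2)$, we rearrange this as

$$\frac{[(H-E_*)f](n)}{w_n}=U(n_*-n)h_n+\frac{h_{n+1}-2h_n+h_{n-1}}{4U}+U(n_*^2-n^2+S-n)(h_{n+1}-h_n).$$

In this range $h_n=O(N^{-1})$, and its first and second differences are $O(N^{-2})$ and $O(N^{-3})$. The right-hand side is thus $O\big((1+|n-n_*|)/N^2\big)$. The sites $n<n_*/2$ contribute an exponentially small fraction of $Z$ to $\|(H-E_*)f\|^2$. By Eq. (S4) this squared norm is $O(Z/N^3)$, so

$$\sum_k(E_k-E_*)^2y_k^2=O(Z/N^3). \tag{S13}$$

Since $\hat n^2\le S|\hat n|$, every level obeys $E_k\le\Lambda\mu_k/2+N/2$. On the other hand, $E_*-N/2=N(\Lambda-1)^2/(4\Lambda)+O(1)$. There is therefore a $\delta>0$ such that, for large $N$, every level has $\mu_k\ge\delta N$ or $|E_k-E_*|\ge\delta N$. We use Eq. (S10) in the first case and Eq. (S11) in the second, and obtain

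$$\xi_k\le\sqrt2+cN\,(1+|E_k-E_*|)\,y_k.$$

Equations (S12) and (S13) then give $\xi_\pm^2=O(Z)$ and $\sum_{k\ne\pm}\xi_k^2=O(Z/N)$.

Finally we sum Eq. (S9), again by Cauchy-Schwarz.

- Pairs containing exactly one of $u_\pm$ contribute $O\big(N^{-1}\sqrt Z\sqrt{Z/N}\big)=O(ZN^{-3/2})$.
- Pairs containing neither contribute $O\big(N^{-1}\sqrt N\,Z/N\big)=O(ZN^{-3/2})$.

The remaining pair contributes $1/\Delta$, which is of order $Z/N$ by Sec. S2. This proves the second line of Eq. (13).

We can now identify the doublet. The matrices $-\operatorname{Re}L$ and $H$ are entrywise nonnegative and irreducible. By the Perron-Frobenius theorem, $u_+$ is positive and equals $u_N$. Then $E_N-E_{N-1}\le\Delta$, and Eq. (13) forces $u_-=\pm u_{N-1}$ for large $N$.

## S4. Imbalances above $z_*$

Let $(x,y,z)$ be the mean-field Bloch vector, and put $\zeta=1+\Lambda(x+iy)=re^{i\theta}$. The mean-field equations

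$$\dot x=-\Lambda zy,\qquad\dot y=z(1+\Lambda x),\qquad\dot z=-y$$

give $\dot\zeta=i\Lambda z\zeta$. Thus $r$ is constant, and

$$z^2=z_*^2+(2r\cos\theta-r^2)/\Lambda^2.$$

If $r=0$, then $|z|=z_*$. Otherwise $\dot\theta=\Lambda z$, and advancing $\theta$ by $2\pi$ takes a time of at least $\int_0^{2\pi}d\theta/(\Lambda|z|)$. The angular mean of $z^2$ is at most $z_*^2$. By Jensen's inequality, this time is at least $2\pi/(\Lambda z_*)$. Every orbit therefore satisfies

$$\int_0^Tz\,dt\le z_*T+2\pi/\Lambda. \tag{S14}$$

We combine this with the quantum de Finetti theorem [18] and the mean-field limit for bounded interactions [19]. Together they state the following. Every sequence of $N$-boson states has a subsequence along which, at each fixed $t$, $\langle\hat z(t)\rangle$ converges to the average of the mean-field $z(t)$ over one probability measure of initial conditions.

Suppose that $T<\limsup_NT_N(\varepsilon)$. Then, for infinitely many $N$, some state has $\langle\hat z(t)\rangle>\varepsilon$ on $[0,T]$. Dominated convergence and Eq. (S14) give $\varepsilon T\le z_*T+2\pi/\Lambda$. This proves (D).

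## S5. Exponentially small asymmetry

Let $\Lambda>1$. The hypothesis of Eq. (16) is equivalent to $n_0\kappa\to b$. Write $H_0$ for the symmetric Hamiltonian, and put $\alpha=2n_0$. Equation (7) with $f(X)=(1+X)^\alpha$ reads

$$(H_0-U\alpha\hat n)(1+X)^\alpha=(1+X)^\alpha(H_0+U\alpha\hat n).$$

The Hermitian operator $Q=(1+X)^\alpha P$ therefore commutes with the tilted Hamiltonian. A deformed parity of a similar kind is known in the asymmetric Rabi model [20].

For $1\le p\le N$,

$$\binom\alpha p=\frac{(-1)^{p-1}\alpha}{p}\prod_{j=1}^{p-1}\Big(1-\frac\alpha j\Big)=\frac{(-1)^{p-1}\alpha}{p}\,[1+O(|\alpha|\ln N)].$$

All nonzero entries of $L$ have the same sign, so $(1+X)^\alpha=1+\alpha L+O(\alpha^2\kappa\ln N)$. The error is exponentially small, and Eq. (S6) gives

$$Q=P-2b\,|v\rangle\langle v|+o(1). \tag{S15}$$

The nonzero entries of $Y$ are $Y_{mn}=-w_m/w_n$ for $m>n$. The argument leading to Eq. (S6) gives $Y=-Z|\psi\rangle\langle P\psi|+O(N\sqrt Z)$. By Eqs. (14) and (S5), the eigenvectors of the tilted Hamiltonian satisfy

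$$\langle u_k|\hat z|u_k\rangle=-2bz_*\langle u_k|v\rangle\langle Pv|u_k\rangle+o(1), \tag{S16}$$

uniformly in $k$. For $b=0$ this already proves Eq. (16).

Let $b\ne0$. On the span of $v$ and $Pv$, the leading part of Eq. (S15) is

$$\begin{pmatrix}-2b&1\\1&0\end{pmatrix}.$$

Its eigenvalues $-b\pm\sqrt{1+b^2}$ differ from each other and from the eigenvalues $\pm1$ on the orthogonal complement. Hence $Q$ has two simple isolated eigenvalues. The corresponding eigenvectors are also eigenvectors of $H$, and they approach those of the $2\times2$ matrix. For these two states,

$$\langle u_k|v\rangle\langle Pv|u_k\rangle\to\pm\frac1{2\sqrt{1+b^2}}.$$

All other eigenvectors of $H$ are orthogonal to them, so their overlaps with $v$ tend to zero uniformly. Equation (S16) now gives Eq. (16).
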